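\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\Sel{\mathrm{Sel}}

\title{Density of rational points on a positive proportion of the del Pezzo surfaces of degree one with a given fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Keywords:} Rational points, del Pezzo surfaces, elliptic fibrations, Selmer groups\end{center}

\begin{abstract}
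Rational points are expected to be Zariski dense on every del Pezzo surface of degree~1 over $\Q$. The families for which this has been proved have some extra structure, such as an automorphism, a rational torsion point or singular fiber, or a small Galois group. We prove a result for general surfaces. Let $E$ be any elliptic curve over $\Q$ of positive rank, and order the del Pezzo surfaces of degree~1 that have $E$ as an anticanonical fiber by the weighted height of their equations. Then a positive proportion of them have a dense set of rational points. The main step is to show that for all but finitely many square classes $a$, a positive proportion of the curves $y^2=a(x^4+b_2x^2+b_3x+b_4)$ have infinitely many rational points. We use the recent 2-converse theorem for elliptic curves.
\end{abstract}

\section{Introduction}

A del Pezzo surface of degree 1 always has a rational point, since its anticanonical pencil has a single base point. Over a number field, the conjecture of Colliot-Th\'el\`ene and Sansuc on the Brauer--Manin obstruction therefore predicts that the rational points are Zariski dense. In higher degree, density is usually obtained from unirationality, and Koll\'ar and Mella extended this to surfaces of degree 1 with a conic bundle \cite{KM}. In Picard rank 1 the first unirational examples were found only recently \cite{CLOP}, and density is open in general.

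Desjardins and Winter showed that on the surfaces $y^2=x^3+az^6+bz^3w^3+cw^6$, a single smooth anticanonical fiber of positive rank with $zw\neq0$ forces the rational points to be dense \cite{DW}. Their proof rests on an automorphism of order 3. In this paper we ask what one fiber of positive rank achieves on a surface without any such symmetry.

\subsection{Main result}

Fix an elliptic curve $E\colon y^2=x^3+f_0x+g_0$ with $f_0,g_0\in\Z$. Every del Pezzo surface of degree~1 over $\Q$ that has $E$ as a fiber of its anticanonical pencil is isomorphic to a surface
\begin{equation}\label{surface}
S_{f,g}\colon\quad y^2=x^3+\Big(\sum_{i=0}^4f_iz^{4-i}w^i\Big)x+\sum_{i=0}^6g_iz^{6-i}w^i
\end{equation}
in $\P(2,3,1,1)$, with $(f,g)=(f_1,\dots,f_4,g_1,\dots,g_6)\in\Z^{10}$. The curve $E$ is the fiber $w=0$. Rescaling $w$ acts on $f_i$ and $g_i$ with weight $i$, and we order the equations by the corresponding height
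$$H(f,g)=\max_{i\geq1}\big\{|f_i|^{1/i},\,|g_i|^{1/i}\big\}.$$
The \textsl{lower density} of a set is the lower limit, as $X\to\infty$, of the proportion of elements of height at most $X$ that belong to it. Upper density is defined likewise.

\begin{theorem}\label{main}
Let $E$ be an elliptic curve over $\Q$ of positive rank. The set of $(f,g)\in\Z^{10}$ for which $S_{f,g}$ is a del Pezzo surface of degree 1 and $S_{f,g}(\Q)$ is Zariski dense has positive lower density. The same is true within the subfamily $f_1=\dots=f_4=0$.
\end{theorem}

We deduce this from a theorem on curves of genus 1. For $b=(b_2,b_3,b_4)$ put
$$h_b(x)=x^4+b_2x^2+b_3x+b_4,\qquad H(b)=\max_i|b_i|^{1/i},$$
and let $\Delta(b)$ be the discriminant of $h_b$. For $a\in\Q^*$, let $\mathcal{G}(a)$ be the set of $b\in\Z^3$ with $\Delta(b)\neq0$ for which the curve $y^2=a\,h_b(x)$ has infinitely many rational points.

\begin{theorem}\label{quartics}
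Every infinite set $\mathcal{A}$ of squarefree integers has a finite subset $\mathcal{A}_0$ such that $\bigcup_{a\in\mathcal{A}_0}\mathcal{G}(a)$ has positive lower density. In particular, $\mathcal{G}(a)$ has positive upper density for all but finitely many squarefree integers $a$.
\end{theorem}

\begin{remark}
For each $E$, the family (\ref{surface}) dominates the moduli space of del Pezzo surfaces of degree 1. Outside a set of density zero, its members have Galois group $W(E_8)$, no rational singular fiber, and no non-trivial automorphism other than the Bertini involution; see Example~\ref{general}. Theorem \ref{main} does not settle the conjecture. The proportion that we obtain is small and depends on $E$, so we also do not obtain a positive proportion of all surfaces when $E$ is allowed to vary.
\end{remark}

\begin{remark}\label{previous}
The closest earlier work is that of Salgado and van Luijk \cite{SvL}, which extends constructions of Ulas \cite{Ulas}. To a point $Q$ on a fiber they attach a curve, in general of genus 1, and they prove density under mild conditions if this curve has infinitely many rational points. They verify this for surfaces with a rational nodal fiber or a suitable point of order 3, and in numerical examples. For a general pair $(E,Q)$ the curve has no evident rational point. We use the same curves, and our contribution is to prove that they often have infinitely many.

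Other unconditional results concern special families. The criterion of \cite{DW} was extended by Nijgh, and strengthened to the Hilbert property in \cite{DSW}. Further trisections of low genus are constructed in \cite{DJ}. The unirational surfaces of Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP} are Zariski dense in moduli, but their Galois groups are proper subgroups of $W(E_8)$.
\end{remark}

\begin{remark}
A second line of work looks for infinitely many fibers with root number $-1$; see \cite{VA,Diao} for isotrivial surfaces and \cite{Hel,Des} for the others. It requires the parity conjecture, and for a general surface also Chowla's conjecture and the squarefree conjecture in degree 12. We use no information on root numbers.
\end{remark}

\subsection{Set-up and idea of the proof}

To pass from Selmer groups to rational points we use the following theorem, from a 2026 preprint of OpenAI.

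\begin{theorem}[\cite{OAI}]\label{converse}
If the $2^\infty$-Selmer group of an elliptic curve over $\Q$ has corank 1, then the curve has Mordell--Weil rank 1.
\end{theorem}

It is applied once, in the proof of Proposition \ref{selmer}. Its conclusion is also a consequence of the finiteness of the Tate--Shafarevich group.

For a fixed point $Q\in E(\Q)$, the curve of Salgado and van Luijk has the form $y^2=a(Q)h_b(x)$. Here $b$ varies freely with the surface, while the leading coefficient $a(Q)$ depends only on $Q$. The curve has infinitely many rational points if its class is the only non-zero element of the 2-Selmer group of its Jacobian; this is the principle behind Swinnerton-Dyer's method, see \cite{CTS}. For $a=1$ these groups have average size 6, by Bhargava and Ho \cite{BH}. Such an average does not exclude that the size is always 4 or 8, and we are unable to treat any single prescribed non-square value of $a$.

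We therefore use many points $Q$ together. We show that $a(Q)$ takes infinitely many values modulo squares. Among these we choose $2^m$ values, together with $m$ primes at which they take all possible patterns of Legendre symbols. For suitable $b$, the $2^m$ Selmer groups differ only in their local conditions at these primes, and one of them consists of the classes that vanish at all $m$ primes. A count of lattice points shows that, outside a proportion $O(2^{-m})$ of these $b$, the only non-zero class of this kind is that of our curve.

\subsection{Contents of the paper}

Section \ref{geometry} describes the curves and their leading coefficients. In Section \ref{twists} we compare the Selmer groups of their Jacobians, and in Section \ref{counting} we carry out the count. Theorems \ref{main} and \ref{quartics} are proved in Section \ref{proofs}, and Section \ref{examples} contains examples.

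\section{A family of multisections}\label{geometry}

Let $E$ be as in Theorem \ref{main}, and give $f_i$ and $g_i$ weight $i$. The following proposition is proved at the end of the section.

\begin{proposition}\label{multisections}
There is an infinite set $\mathcal{A}$ of squarefree integers such that for each $a\in\mathcal{A}$ there are polynomials $\beta_2,\beta_3,\beta_4\in\Q[f_1,\dots,g_6]$ with the following properties.
\begin{itemize}
\item[(i)] The polynomial $\beta_i$ is homogeneous of weight $i$, and the monomial $g_i$ occurs in it.
\item[(ii)] Let $(f,g)\in\Q^{10}$ and $b=(\beta_2,\beta_3,\beta_4)(f,g)$. If $S_{f,g}$ is smooth, $\Delta(b)\neq0$, and the curve $y^2=a\,h_b(x)$ has infinitely many rational points, then $S_{f,g}(\Q)$ is Zariski dense.
\end{itemize}
\end{proposition}

\begin{notation}
Put $t=w/z$, and write the affine part $z=1$ of $S_{f,g}$ as $y^2=F(x,t)$. Set $F_0(x)=F(x,0)$. Let $Q=(x_Q,y_Q)\in E(\Q)$ have infinite order, and let $\varphi$ be the branch of $\sqrt{F_0}$ with $\varphi(x_Q)=y_Q$. We denote by $\varphi_j$ and $\psi_j$ the $j$-th Taylor coefficients at $x_Q$ of $\varphi$ and of $1/(2\varphi)$. They are rational functions of $Q$. We have
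\begin{equation}\label{phi2}
\varphi_2=\frac{\Psi(x_Q)}{8y_Q^3},\qquad \Psi=2F_0F_0''-F_0'^2,
\end{equation}
and since $\Psi$ is the third division polynomial of $E$, this is non-zero.
\end{notation}

\begin{definition}
Let $\lambda,\mu$ be variables of weights 1 and 2. Put $x(t)=x_Q+\lambda t+\mu t^2$, and expand
$$\sqrt{F(x(t),t)}=y_Q+y_1t+y_2t^2+\cdots.$$
Each $y_j$ is a homogeneous polynomial of weight $j$ in $\lambda,\mu,f_1,\dots,g_6$. For given $(f,g)$, we let $C_Q$ be the curve $y_4=0$ in the $(\lambda,\mu)$-plane. It is the curve called $\mathcal{C}_Q(5)$ in \cite{SvL}.
\end{definition}

If we set $f_1=\dots=f_4=g_1=0$ and omit the term in $g_2^2$, then
\begin{equation}\label{y4}
y_4=\varphi_2\mu^2+3\varphi_3\lambda^2\mu+\varphi_4\lambda^4+g_2(\psi_1\mu+\psi_2\lambda^2)+g_3\psi_1\lambda+g_4\psi_0.
\end{equation}
Completing the square in $\mu$ identifies $C_Q$, for any $(f,g)$, with a curve
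\begin{equation}\label{quarticmodel}
\eta^2=a(Q)\lambda^4+d_1\lambda^3+d_2\lambda^2+d_3\lambda+d_4,\qquad a(Q)=9\varphi_3^2-4\varphi_2\varphi_4,
\end{equation}
where $d_i\in\Q[f_1,\dots,g_6]$ is homogeneous of weight $i$. By (\ref{y4}), the coefficient of $g_i$ in $d_i$ for $i=2,3,4$ equals
\begin{equation}\label{diagonal}
6\varphi_3\psi_1-4\varphi_2\psi_2,\qquad -4\varphi_2\psi_1,\qquad -4\varphi_2\psi_0,
\end{equation}
respectively. As $x_Q\to\infty$ these are asymptotic to $-\frac98x_Q^{-4}$, $\frac98x_Q^{-3}$ and $-\frac34x_Q^{-2}$. So they vanish for only finitely many $Q$.

The next lemma is essentially in \cite{SvL}. We include a short proof.

\begin{lemma}\label{criterion}
Suppose that $S_{f,g}$ is smooth, that the right-hand side of (\ref{quarticmodel}) is separable of degree 4, and that $C_Q(\Q)$ is infinite. Then $S_{f,g}(\Q)$ is Zariski dense.
\end{lemma}

\begin{proof}
Put $Y(t)=y_Q+y_1t+y_2t^2+y_3t^3$. On $C_Q$ we have an identity
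\begin{equation}\label{residual}
F(x(t),t)-Y(t)^2=t^5(A+Bt),
\end{equation}
with $A$ and $B$ homogeneous of weights 5 and 6. Let $\infty$ be a geometric point of the smooth completion of $C_Q$ at which $\lambda$ has a pole. The function $\mu/\lambda^2$ is regular there, hence so are $y_j/\lambda^j$, $A/\lambda^5$ and $B/\lambda^6$. Substituting $t=\tau/\lambda$ in (\ref{residual}) and evaluating at $\infty$ gives
$$F_0(x_\infty(\tau))-Y_\infty(\tau)^2=\tau^5(A_\infty+B_\infty\tau),$$
where $\gamma=(x_\infty,Y_\infty)\colon\A^1\to\A^2$ is a polynomial map with $\gamma(0)=Q$ and $x_\infty'(0)=1$. The right-hand side is non-zero because $E$ is not rational. The cycle $\gamma_*[\A^1]$ is the divisor of a polynomial in $x,y$. Restricting this polynomial to $E$ and using the projection formula, we see that the images under $\gamma$ of the roots of $\tau^5(A_\infty+B_\infty\tau)$, counted with multiplicity, sum to zero on $E$. Since $5Q$ and $6Q$ are non-zero, we get $A_\infty B_\infty\neq0$ and $\gamma(-A_\infty/B_\infty)=-5Q$.

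Thus $t_0=-A/B$ is a non-zero function on $C_Q$ that vanishes at $\infty$, so it is non-constant. By (\ref{residual}) we have a rational map $\sigma=(x(t_0),Y(t_0),t_0)\colon C_Q\dashrightarrow S_{f,g}$, and it sends $\infty$ to the point $-5Q$ of the smooth fiber $E$. Its image is therefore not contained in the $n$-torsion locus for any $n$. By Mazur's bound on rational torsion, all but finitely many points of $C_Q(\Q)$ map to points of infinite order on smooth fibers. As $t_0$ is non-constant, infinitely many fibers contain infinitely many rational points.
\end{proof}

\begin{lemma}\label{classes}
The function $a(Q)$ on $E$ is non-zero, and for each $d\in\Q^*$ there are only finitely many $Q\in E(\Q)$ with $a(Q)\in d\,\Q^{*2}$.
\end{lemma}

\begin{proof}
Write $x$ for $x_Q$. The functions $r_1=3\varphi_3/\varphi_2$ and $r_2=\varphi_4/\varphi_2$ lie in $\Q(x)$, and $a/\varphi_2^2=r_1^2-4r_2$. We claim that this is not a square in $\overline{\Q}(x)$. Otherwise there is a function $\nu\in\overline{\Q}(x)$ with $\nu^2+r_1\nu+r_2=0$. By (\ref{phi2}), its finite poles lie among the roots of $F_0$ and of $\Psi$. These roots are simple and distinct, since $\Psi'=12F_0$ and $\Psi\equiv-F_0'^2\bmod F_0$. We compute the residues of $\nu$.
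\begin{itemize}
\item At a root $e$ of $F_0$ the leading term of $\varphi$ is a multiple of $(x-e)^{1/2}$, so $r_1\sim-\frac32(x-e)^{-1}$ and $r_2\sim\frac5{16}(x-e)^{-2}$. Hence $\nu$ has a simple pole with residue $\frac14$ or $\frac54$.
\item At a root $e$ of $\Psi$ we have $r_1=\varphi_2'/\varphi_2\sim(x-e)^{-1}$, and $r_2$ has at most a simple pole. Hence $\nu$ has at most a simple pole, with residue $0$ or $-1$.
\item At infinity $\varphi\sim x^{3/2}$, so $r_1\sim-\frac12x^{-1}$ and $r_2\sim\frac1{16}x^{-2}$. Hence $\nu\sim\frac14x^{-1}$.
\end{itemize}
By the last item, the sum of the finite residues is $\frac14$. By the first two, it lies in $\frac34+\Z$. This contradiction proves the claim.

So $r_1^2-4r_2$ has odd order at some finite point. This point is not a root of $F_0$, where the order is $-2$. Therefore $a$ has odd order at some point of $E$. The double cover of $E$ obtained by adjoining $\sqrt{a/d}$ then has genus at least 2, and we conclude by Faltings' theorem.
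\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{multisections}}]
Consider the points $Q\in E(\Q)$ of infinite order at which $a(Q)$ and the three numbers (\ref{diagonal}) are non-zero. There are infinitely many, and by Lemma \ref{classes} the squarefree integers representing the classes of their values $a(Q)$ form an infinite set $\mathcal{A}$. For $a\in\mathcal{A}$ choose a corresponding point $Q$. The substitution $\lambda=x-d_1/(4a(Q))$ turns the right-hand side of (\ref{quarticmodel}) into $a(Q)(x^4+\beta_2x^2+\beta_3x+\beta_4)$. Here $\beta_i-d_i/a(Q)$ involves only variables of weight less than $i$, which gives (i). Part (ii) is Lemma \ref{criterion}.
\end{proof}

\section{Selmer groups of quadratic twists}\label{twists}

\begin{notation}
Let $\Delta(b)\neq0$. We write $J_b$ for the elliptic curve $y^2=h_b(x)$, with origin the point at infinity where $y/x^2=1$, and $\infty_-$ for the other point at infinity. Put $M=J_b[2]$. The four points with $y=0$ are the solutions of $2R=\infty_-$. They form a torsor $W$ under $M$, whose class we call $c\in H^1(\Q,M)$. This class vanishes over a field exactly when $h_b$ has a root there. The non-zero elements of $M$ correspond to the three factorizations of $h_b$ into two monic quadratics.

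For $a\in\Q^*$, let $J_b^a$ be the quadratic twist of $J_b$. Its 2-torsion is again $M$. The map $R\mapsto2R-\infty_-$ intertwines $y\mapsto-y$ with $-1$. Twisting it shows that $y^2=a\,h_b(x)$ is a 2-covering of $J_b^a$ with fiber $W$ above the origin, so this covering has class $c$.

For a place $v$, let $L_v^a\subset H^1(\Q_v,M)$ be the image of $J_b^a(\Q_v)/2J_b^a(\Q_v)$. It is its own annihilator under the Tate pairing, which does not depend on $a$. Its order is $\#M(\Q_v)$ if $v$ is an odd prime, and $2\,\#M(\Q_2)$ if $v=2$. The curve $y^2=a\,h_b(x)$ has a $\Q_v$-point if and only if $c\in L_v^a$.
\end{notation}

We now choose local conditions on $b$ that make most of the groups $L_v^a$ independent of $a$.

\begin{lemma}\label{two}
Let $a_*\in\Q_2^*$. There is a non-empty compact open set $U_2\subset\Z_2^3$ such that for all $b\in U_2$ the polynomial $h_b$ is irreducible over $\Q_2$, we have $M(\Q_2)=0$, and $y^2=a_*h_b(x)$ has a $\Q_2$-point.
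\end{lemma}

\begin{proof}
The Eisenstein polynomial $x^4+2x+2$ has cubic resolvent $x^3-8x-4$, which is irreducible over $\Q_2$. So it defines a quartic extension $K/\Q_2$ whose Galois closure has group $A_4$ or $S_4$. The maximal abelian subextension of $K$ is $\Q_2$, and by local class field theory $a_*$ is the norm of some $\theta\in K^*$. After multiplying $\theta$ by a square, we may assume that $\theta$ is integral, is not in $\Q_2$, and has norm in $a_*\Q_2^{*2}$. Then $4\theta$ generates $K$, and its minimal polynomial $h$ satisfies $a_*h(0)\in\Q_2^{*2}$. An integral translate of $h$ is of the form $h_b$, and this $b$ has the three properties. They persist in a neighborhood of $b$.
\end{proof}

\begin{notation}\label{family}
Fix $a_*$ and $U_2$ as in Lemma \ref{two}. Let $P=\{p_1,\dots,p_m\}$ be a set of $m$ odd primes. Suppose that for each $\varepsilon\in\{\pm1\}^m$ we are given a squarefree integer $a_\varepsilon\in a_*\Q_2^{*2}$ with Legendre symbols
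$$\Big(\frac{a_\varepsilon}{p_i}\Big)=\varepsilon_i\qquad(1\leq i\leq m).$$
Let $T$ be the set of odd primes that divide some $a_\varepsilon$. We define sets $U_p\subset\Z_p^3$ as follows.
\begin{itemize}
\item For $p\in T$, we require $h_b$ modulo $p$ to have an irreducible cubic factor.
\item For $p\in P$, we require $h_b=k_1k_2$ with monic quadratics $k_1,k_2\in\Z_p[x]$ that are coprime modulo $p$, such that the discriminant of $k_1$ is $p^2$ times a non-square unit, and that of $k_2$ is a square unit.
\end{itemize}
Each of these sets is a non-empty union of classes modulo $p^3$. We write $\delta_p$ for its measure, and put $\delta=\prod_{p\in P\cup T}\delta_p$. Let $\mathcal{F}$ be the set of $b\in\Z^3$ such that $\Delta(b)<0$, such that $b\in U_p$ for $p\in\{2\}\cup P\cup T$, and such that $p^2\nmid\Delta(b)$ for all other primes $p$. For $b\in\mathcal{F}$ put
$$\Sel_P(b)=\{\xi\in H^1(\Q,M)\;:\;\xi_p=0\text{ for }p\in P,\ \ \xi_v\in L_v^1\text{ for }v\notin P\}.$$
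\end{notation}

The class $c$ lies in $\Sel_P(b)$, because it comes from $\infty_-$ and $h_b$ has a root over $\Q_p$ for $p\in P$. It is non-zero at 2. The goal of this section is the following statement.

\begin{proposition}\label{selmer}
If $b\in\mathcal{F}$ and $\Sel_P(b)=\{0,c\}$, then $b\in\mathcal{G}(a_\varepsilon)$ for some $\varepsilon$.
\end{proposition}

\begin{lemma}\label{local}
Let $b\in\mathcal{F}$, and let $a$ be 1 or one of the $a_\varepsilon$.
\begin{itemize}
\item[(i)] For $v\in T\cup\{\infty\}$ we have $H^1(\Q_v,M)=0$.
\item[(ii)] We have $L_2^a=\{0,c\}$.
\item[(iii)] For odd $p\notin P\cup T$, the group $L_p^a$ consists of the unramified classes.
\item[(iv)] For $p\in P$, the group $L_p^a$ depends only on the sign $\big(\frac ap\big)$. The two resulting groups $L_p^+$ and $L_p^-$ have order 2 and pair non-trivially with each other.
\end{itemize}
\end{lemma}

\begin{proof}
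(i). For $p\in T$, Frobenius permutes the non-zero elements of $M$ cyclically. So $M(\Q_p)=0$, and $H^1(\Q_p,M)$ has order $(\#L_p^a)^2=1$. Since $\Delta(b)<0$, complex conjugation interchanges the two elements of a basis of $M$, and $H^1(\R,M)=0$.

(ii). By Lemma \ref{two}, the group $L_2^a$ has order 2 and contains the non-zero class $c$.

(iii). The cubic resolvent of $h_b$ has discriminant $\Delta(b)$ and gives a Weierstrass model of $J_b$. Since $a$ is a unit at $p$, the curve $J_b^a$ has good reduction or reduction of type $\mathrm{I}_1$. Its component group is trivial and $p$ is odd, so the image of the Kummer map is the unramified subgroup.

(iv). The first assertion is clear. The Galois group acts on the roots of $h_b$ through a transposition, so $M(\Q_p)$, $L_p^+$ and $L_p^-$ have order 2. Both twists have reduction of type $\mathrm{I}_2$, and one of them is a Tate curve $J$, with $J(\Q_p)=\Q_p^*/q^{\Z}$ and $q$ of valuation 2. Let $K/\Q_p$ be the unramified quadratic extension. By a result of Kramer, $L_p^+\cap L_p^-$ is the image of the group of norms from $J(K)$; see \cite[Lemma 2.9]{MR}. These norms are the classes of even valuation. They form a subgroup of index 2 containing $2J(\Q_p)$, which also has index 2. Hence $L_p^+\cap L_p^-=0$. Each of the two groups is its own annihilator, so they pair non-trivially.
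\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{selmer}}]
Let $\Sel^\varepsilon\subset H^1(\Q,M)$ be the 2-Selmer group of $J_b^{a_\varepsilon}$. By Lemma \ref{local}, it is defined by the conditions $L_{p_i}^{\varepsilon_i}$ at the primes $p_i$ and $L_v^1$ elsewhere. Choose $\varepsilon$ such that $\Sel^\varepsilon$ is as small as possible.

Suppose that some $\xi\in\Sel^\varepsilon$ is non-zero at $p_i$, and let $\varepsilon'$ be obtained from $\varepsilon$ by changing the $i$-th sign. Any $\xi'\in\Sel^{\varepsilon'}$ is orthogonal to $\xi$ at all places other than $p_i$, and therefore also at $p_i$ by global reciprocity. By Lemma \ref{local} (iv) we get $\xi'_{p_i}=0$. So $\Sel^{\varepsilon'}$ is a subgroup of $\Sel^\varepsilon$ that does not contain $\xi$, contrary to the choice of $\varepsilon$. We conclude that $\Sel^\varepsilon=\Sel_P(b)=\{0,c\}$.

We have $M(\Q)=0$ by Lemma \ref{two}. Since the Cassels--Tate pairing is alternating, the dimension of $\Sel^\varepsilon$ exceeds the corank of the $2^\infty$-Selmer group of $J_b^{a_\varepsilon}$ by a non-negative even number. This corank is therefore 1, and by Theorem \ref{converse} the curve $J_b^{a_\varepsilon}$ has rank 1. Thus $c$ comes from a rational point. It follows that the 2-covering $y^2=a_\varepsilon h_b(x)$ is isomorphic to $J_b^{a_\varepsilon}$, and has infinitely many rational points.
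\end{proof}

\section{Counting Selmer elements}\label{counting}

We keep Notation \ref{family}, and show that the hypothesis of Proposition \ref{selmer} rarely fails when $m$ is large.

\begin{proposition}\label{count}
There is an absolute constant $C$ such that, as $X\to\infty$,
$$\#\{b\in\mathcal{F}\;:\;H(b)\leq X,\ \Sel_P(b)\neq\{0,c\}\}\leq\big(C\,2^{-m}\delta+o(1)\big)X^9.$$
\end{proposition}

We represent Selmer elements by forms of bidegree $(2,2)$, as Bhargava and Ho do in \cite{BH}, and count these by Bhargava's averaging method \cite{BS}. We only need an upper bound, which allows a short direct treatment.

\begin{notation}
Let $V$ be the space of forms $v=\sum_{0\leq i,j\leq2}v_{ij}x^iu^j$ on $\P^1\times\P^1$, and put $|v|=\max|v_{ij}|$. The group $G=\mathrm{PGL}_2\times\mathrm{PGL}_2$ acts on $V$ by substitution followed by division by the two determinants. This is its natural action on anticanonical sections, so it respects the differentials $dx/(\partial v/\partial u)$ on the curves $v=0$. We call $v\in V(\Q)$ \textsl{irreducible} if its curve is smooth and neither of its two projections to $\P^1$ has a rational ramification point.

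The functions $x$ and $u=y+x^2$ embed $J_b$ in $\P^1\times\P^1$ as the curve defined by
$$\kappa(b)=u^2-(2u+b_2)x^2-b_3x-b_4.$$
The ramification points of $x$ and of $u$ form the sets $W$ and $M$, respectively.
\end{notation}

\begin{remark}\label{invariants}
The $G(\overline{\Q})$-orbit of $\kappa(b)$ determines $b$. Indeed, the polynomials
$$v_{11}^2-4(v_{01}v_{21}+v_{10}v_{12})+8(v_{00}v_{22}+v_{02}v_{20}),\qquad\det(v_{ij}),$$
and the quadratic invariant of the binary quartic $\mathrm{disc}_u(v)$ are $G$-invariant. On $\kappa(b)$ they take the values $-8b_2$, $2b_3$ and $16(b_2^2+12b_4)$.
\end{remark}

\begin{lemma}\label{stabilizer}
\begin{itemize}
\item[(i)] If the curve $v=0$ is smooth, then the geometric stabilizer of $v$ in $G$ is the group of translations by 2-torsion points of its Jacobian. In particular, the stabilizer of $\kappa(b)$ is $M$.
\item[(ii)] Let $p$ be odd, and let $\mathcal{O}$ be the ring of integers of an unramified extension of $\Q_p$. Suppose that $h_b=k_1k_2$ with monic quadratics $k_1,k_2\in\mathcal{O}[x]$ that are coprime modulo $p$. Then the corresponding element of $M$ lies in $G(\mathcal{O})$ and is non-trivial modulo $p$.
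\end{itemize}
\end{lemma}

\begin{proof}
(i). The stabilizer consists of the automorphisms of the curve that preserve its differential and both pencils of degree 2. The first condition singles out the translations, and a translation fixes a divisor class of degree 2 if and only if its order divides 2.

(ii). Write $k_1=x^2+sx+n_1$ and $k_2=x^2-sx+n_2$. Their resultant $\rho=(n_1-n_2)^2+2s^2(n_1+n_2)$ is a unit. Put $e=-(n_1+n_2)/2$. The translation interchanges the two points of $W$ above the roots of $k_1$, and likewise for $k_2$. Since $u=x^2$ on $W$, one checks that it acts on the two factors $\P^1$ by the involutions $x\mapsto x'$ and $u\mapsto u'$ given by
$$2s\,xx'+(n_1-n_2)(x+x')-s(n_1+n_2)=0,\qquad(u-e)(u'-e)=\rho/4.$$
Indeed, for generic $s,n_1,n_2$ these are determined by their effect on $W$, and the general case follows by specialization. Their matrices are integral, have trace zero, and have determinants $-\rho$ and $-\rho/4$.
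\end{proof}

\begin{lemma}\label{orbits}
Let $b\in\mathcal{F}$ with $\Sel_P(b)\neq\{0,c\}$. Then the $G(\overline{\Q})$-orbit of $\kappa(b)$ contains an irreducible form $v\in V(\Z)$ that lies in $G(\R)\kappa(b)$, and in $G(\Z_p)\kappa(b)$ for all $p\in P\cup T$.
\end{lemma}

\begin{proof}
Take $\xi\in\Sel_P(b)$ different from $0$ and $c$. After adding $c$ if necessary, $\xi$ is trivial at 2. By Lemma \ref{local} it is then trivial at all places in $\{2,\infty\}\cup P\cup T$. At these places we put $v_p=\kappa(b)$.

At any other prime $p$, the class $\xi$ is represented by an unramified cocycle with values in the inertia invariants of $M$. We claim that these invariants lie in $G(\mathcal{O})$ for a finite unramified extension $\mathcal{O}$ of $\Z_p$. If $p\nmid\Delta(b)$, then Lemma \ref{stabilizer} (ii) applies to all three factorizations of $h_b$. If $p$ divides $\Delta(b)$ exactly once, then exactly two roots of $h_b$ are congruent and inertia interchanges them. The only invariant factorization separates these two roots from the other two, so the lemma applies again. As $\mathrm{PGL}_2$-torsors over $\Z_p$ are trivial, our cocycle has the form $\sigma\mapsto g_p^{-1}\sigma(g_p)$ with $g_p\in G(\mathcal{O})$, after enlarging $\mathcal{O}$. We put $v_p=g_p\kappa(b)\in V(\Z_p)$.

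The image of $\xi$ in $H^1(\Q,G)$ is thus everywhere locally trivial, and it is trivial by the Hasse principle for conics. So $\xi$ is represented by $\sigma\mapsto g^{-1}\sigma(g)$ for some $g\in G(\overline{\Q})$. The form $v=g\kappa(b)$ lies in $V(\Q)$, and in $G(\Q_p)v_p$ for every place $p$. Since $G$ has class number one, we can replace $v$ by a $G(\Q)$-translate that is integral and lies in $G(\Z_p)v_p$ for all $p\in P\cup T$. The ramification points of the two projections of $v=0$ form the twists of $W$ and $M$ by $\xi$. These torsors have the non-zero classes $c+\xi$ and $\xi$, so $v$ is irreducible.
\end{proof}

\begin{lemma}\label{lattice}
Let $\Gamma=\mathrm{SL}_2(\Z)^2$, and let $\Sigma\subset V(\Z)$ be a $\Gamma$-invariant union of classes modulo an integer $N$, of density $\theta$. The number of $\Gamma$-orbits of irreducible $v\in\Sigma$ that are $G(\R)$-equivalent to a form $r$ with $|r|\leq2X$ is at most
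$$C\theta X^9+O_N(X^8\log^2X),$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The constants $C_i$ below are absolute. Fix a compact neighborhood $K_0$ of the identity in $\mathrm{SL}_2(\R)^2$. Changing the signs of $x$ and $u$ does not affect $|r|$, so each $v$ as in the lemma can be written as $g_0r$ with $g_0\in\mathrm{SL}_2(\R)^2$ and $|r|\leq2X$. Then $|g^{-1}v|\leq C_1X$ for all $g\in g_0K_0$. The stabilizer of $v$ in $\Gamma$ has order at most 16 by Lemma \ref{stabilizer}. By unfolding, the number of orbits is at most
$$\frac{16}{\mathrm{vol}(K_0)}\int_{\Gamma\backslash\mathrm{SL}_2(\R)^2}\#\{v\in\Sigma\text{ irreducible}:|g^{-1}v|\leq C_1X\}\,dg.$$
We enlarge the domain of integration to a product of two Siegel sets. There $g$ is a diagonal element times an element of a fixed compact set, and we obtain the bound
\begin{equation}\label{integral}
C_2\int_{s,t\geq\sqrt3/2}n(s,t)\,\frac{ds\,dt}{s^2t^2},
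\end{equation}
where $n(s,t)$ is the number of irreducible $v\in\Sigma$ in the box $|v_{ij}|\leq C_3Xs^{1-i}t^{1-j}$. This box has volume $(2C_3X)^9$, and all its sides have length $\gg X/(st)$.

Forms with $v_{22}\neq0$ occur only if $st\leq C_3X$. All sides of the box then have length $\gg1$, so it contains $\theta(2C_3X)^9+O_N(X^8st)$ points of $\Sigma$.

If $v_{22}=0$ and $v$ is irreducible, then $v_{21}$ and $v_{12}$ are non-zero, since otherwise $(\infty,\infty)$ is a ramification point. This forces $s,t\leq C_3X$. The eight sides other than that of $v_{22}$ then have length $\gg1$, and there are $O(X^8st)$ such forms.

In both cases $s,t\ll X$, so inserting these estimates in (\ref{integral}) gives the result.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{count}}]
Let $\Sigma$ be the set of $v\in V(\Z)$ that are congruent modulo $p^3$ to an element of $G(\Z_p)\kappa(U_p)$ for every $p\in P\cup T$. The set $U_p$ has $\delta_pp^9$ classes modulo $p^3$, and $G(\Z/p^3\Z)$ has at most $p^{18}$ elements. For $p\in P$ and $b\in U_p$, the stabilizer of $\kappa(b)$ in $G(\Z/p^3\Z)$ is non-trivial by Lemma \ref{stabilizer} (ii), so its orbit has at most $p^{18}/2$ elements. Since $V(\Z/p^3\Z)$ has $p^{27}$ elements, the density of $\Sigma$ is at most $2^{-m}\delta$.

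Let $b$ be one of the elements to be counted. The substitution $(x,u)\mapsto(Xx,X^2u)$ shows that $\kappa(b)$ is $G(\R)$-equivalent to $X\kappa(b_2/X^2,b_3/X^3,b_4/X^4)$, whose coefficients are at most $2X$ in absolute value. Lemma \ref{orbits} therefore assigns to $b$ one of the orbits counted in Lemma \ref{lattice}. This assignment is injective by Remark \ref{invariants}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{quartics}}\label{proofs}

To estimate the size of $\mathcal{F}$ we use the following consequence of the uniformity estimate of Bhargava, Shankar and Wang.

\begin{theorem}[\cite{BSW}]\label{sieve}
Order the integer polynomials $x^4+c_1x^3+\dots+c_4$ by $\max|c_i|^{1/i}$. The upper density of those whose discriminant is divisible by $p^2$ for some prime $p>Y$ tends to zero as $Y\to\infty$.
\end{theorem}

The same then holds for the polynomials $h_b$. Indeed, each $b$ of height at most $X$ gives rise to the polynomials $h_b(x+n)$ with $0\leq n\leq X$. These are all distinct, have height $O(X)$, and have discriminant $\Delta(b)$.

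\begin{proof}[\textbf{Proof of Theorem \ref{quartics}}]
After passing to an infinite subset, we may assume that the elements of $\mathcal{A}$ lie in a single class $a_*\Q_2^{*2}$ and are linearly independent in $\Q^*/\Q^{*2}$. Fix $U_2$ as in Lemma \ref{two}, and let $\delta_2$ be its measure. Let $\omega_p$ be the measure of the set of $b\in\Z_p^3$ with $p^2\nmid\Delta(b)$. It is positive for odd $p$, and equals $1-O(p^{-2})$. Put
$$c_0=\mathrm{vol}\{b\in\R^3:H(b)\leq1,\ \Delta(b)<0\}\cdot\delta_2\prod_{p>2}\omega_p>0.$$
Choose $m$ with $C2^{-m}<c_0$, where $C$ is the absolute constant of Proposition \ref{count}.

Take $2^m$ distinct elements $a_\varepsilon$ of $\mathcal{A}$, indexed by $\{\pm1\}^m$, and let $\mathcal{A}_0$ be the set that they form. They are independent modulo squares, so by Chebotarev's theorem there are distinct odd primes $p_1,\dots,p_m$ with $\big(\frac{a_\varepsilon}{p_i}\big)=\varepsilon_i$ for all $\varepsilon$ and $i$. We are now in the situation of Notation \ref{family}. By Theorem \ref{sieve}, the density of $\mathcal{F}$ is the product of its local densities, so
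$$\#\{b\in\mathcal{F}:H(b)\leq X\}\geq(c_0\delta+o(1))X^9.$$
By Proposition \ref{count}, at least $\big((c_0-C2^{-m})\delta+o(1)\big)X^9$ of these $b$ satisfy $\Sel_P(b)=\{0,c\}$. They lie in $\bigcup_{a\in\mathcal{A}_0}\mathcal{G}(a)$ by Proposition \ref{selmer}. For the last assertion of the theorem, note that a finite union of sets of density zero has density zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\mathcal{A}$ be as in Proposition \ref{multisections}, and let $\mathcal{A}_0$ be the finite subset given by Theorem \ref{quartics}. For $a\in\mathcal{A}_0$, consider the map
$$\Phi_a\colon\A^{10}\longrightarrow\A^{10},\qquad(f,g)\longmapsto(f_1,\dots,f_4,g_1,\beta_2,\beta_3,\beta_4,g_5,g_6).$$
By Proposition \ref{multisections} (i) it is a triangular polynomial automorphism over $\Q$ that respects the weights. Let $N$ be a common denominator for the coefficients of all the inverses $\Phi_a^{-1}$, and let $[N]$ be the map that multiplies each coordinate of weight $i$ by $N^i$. Then $[N]\circ\Phi_a^{-1}$ maps $\Z^{10}$ injectively to $\Z^{10}$, and multiplies heights by at most a constant.

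For every large $X$, there is an $a\in\mathcal{A}_0$ such that $\mathcal{G}(a)$ has $\gg X^9$ elements $b$ of height at most $X$. The other seven coordinates have total weight 22, so these $b$ extend to $\gg X^{31}$ vectors in $\Z^{10}$ of height at most $X$. Let $(f,g)$ be the image of such a vector under $[N]\circ\Phi_a^{-1}$. Then $\beta_i(f,g)=N^ib_i$, and the curve in Proposition \ref{multisections} (ii) is isomorphic to $y^2=a\,h_b(x)$. Hence $S_{f,g}(\Q)$ is Zariski dense whenever $S_{f,g}$ is smooth.

We have found $\gg X^{31}$ pairs $(f,g)$ of height $O(X)$, with implied constants that depend only on $E$. There are $O(X^{31})$ pairs of such height in all. The surface $y^2=x^3+f_0z^4x+g_0z^6+w^6$ is smooth, so the pairs with $S_{f,g}$ singular lie in a proper closed subset and have density zero. This proves the first statement.

For the second, we set $f_1=\dots=f_4=0$ throughout. The maps $\Phi_a$ and $[N]$ preserve this subspace, and it contains the smooth surface above. The argument is then the same, with 21 in place of 31.
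\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{general}
Let $E$ be the curve $y^2=x^3-16x+16$ of conductor 37. The group $E(\Q)$ is infinite cyclic, generated by $(0,4)$, so Theorem \ref{main} applies, and $E$ has no torsion point from which to start a construction.

The following holds for any $E$. A general complex del Pezzo surface of degree 1 has a fiber isomorphic to $E$, so the family (\ref{surface}) dominates the moduli space. Its general member therefore has automorphism group of order 2. Over $\mathbb{C}$, the members together with a choice of eight ordered disjoint exceptional curves form an irreducible family, since they arise by blowing up eight points on a plane model of $E$. The monodromy group on the exceptional curves is therefore $W(E_8)$. The discriminant of the generic member is also irreducible. By Hilbert's irreducibility theorem, almost all surfaces counted in the first statement of Theorem \ref{main} have Galois group $W(E_8)$, hence Picard rank 1, and have no rational singular fiber.
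\end{example}

\begin{example}
Let $E$ be the curve $y^2=x^3+2$, on which $Q=(-1,1)$ has infinite order. By the second statement of Theorem \ref{main}, a positive proportion of the isotrivial surfaces
$$y^2=x^3+2z^6+g_1z^5w+g_2z^4w^2+g_3z^3w^3+g_4z^2w^4+g_5zw^5+g_6w^6$$
have a dense set of rational points. The surfaces of \cite{DW} are those with $g_1=g_2=g_4=g_5=0$. At $Q$ we have $(\varphi_2,\varphi_3,\varphi_4)=\big(-\frac{21}8,\frac{71}{16},-\frac{1293}{128}\big)$, and for $g_1=0$ the curve $C_Q$ is
$$(8\eta)^2=4554\lambda^4+360g_2\lambda^2-504g_3\lambda+336g_4-48g_2^2.$$
Since $4554=9\cdot506$, its points at infinity are not rational. Whenever it has genus 1 and infinitely many rational points, Lemma \ref{criterion} gives density for all $g_5,g_6$ for which the surface is smooth. Our proof does not decide whether $506$ is one of the finitely many possible exceptions in Theorem \ref{quartics}. If it is, then other multiples of $Q$ supply the positive proportion.
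\end{example}

\end{document}
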